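\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, natbib}
\usepackage{hyperref}
\usepackage{fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{A Simple Proof of the Efficiency Loss of Deferred Acceptance under Preference Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When students must pay to learn which school suits them, the assignment mechanism affects what they learn. In a three-school model with rationally inattentive students, Lee (2022) shows that the Deferred-Acceptance (DA) mechanism induces more homogeneous reports and a less efficient allocation than the Boston mechanism. We give a short proof of this theorem, including the existence and uniqueness of the equilibria. We write the equilibrium condition as an expectation whose integrand is monotone, type by type, in the demand for the popular school. The expectation never has to be computed, and so the theorem extends from uniform preference shocks to any positive density.
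\end{abstract}

\section{Introduction}

Since \citet{AS2003}, much of the debate on school choice has concerned two mechanisms. The Deferred-Acceptance (DA) mechanism makes it safe to rank a popular school first. The Immediate-Acceptance, or Boston, mechanism makes it risky, and this risk can screen out students who care little for the school.

\citet{Lee2022} asks how the two compare when students do not know their preferences and choose what to learn about them. His main theorem has three parts. The DA mechanism has a unique interior equilibrium in which a given school is the most competitive one, exactly when that school's quality lies in a certain interval. The Boston mechanism then also has a unique such equilibrium, in which fewer students rank the school first. Finally, the Boston allocation is more efficient, in the sense of first-order stochastic dominance. These are Propositions 1 and 2 and Corollary 2 of his paper.

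The original proof integrates the students' choice rule against the uniform distribution and studies the resulting transcendental equation. For the DA mechanism, it shows that an auxiliary function is single-dipped. For the Boston mechanism, it splits the domain into two regions and proves a different single-crossing claim for each, one of them with further cases. The efficiency comparison then substitutes the equation back into the choice rule.

We replace this analysis with two observations. The first is that, for any $y\neq0$,
\[
r\,(e^{y/r}-1)=\int_0^y e^{t/r}\,dt \quad\text{is strictly decreasing in } r>0 .
\]
Here $r$ will be the fraction of students who rank the popular school first. It follows that the equilibrium condition, in a suitable form, is monotone in $r$ \emph{before} one averages over students (Lemma \ref{lem:monotone}). The same argument covers both mechanisms, with no division into regions. Existence, uniqueness, and the order of the two equilibria can then be read off from the Intermediate Value Theorem (Proposition \ref{prop:equilibrium}).

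The second observation is that a student's probability of attending the popular school, as a function of her type, solves a logistic differential equation. The mechanism enters this equation only through the admission rate. Where the two allocations meet, the one with the higher admission rate is steeper, so they cross only once (Proposition \ref{prop:crossing} and Corollary \ref{cor:efficiency}).

Neither observation uses the uniform distribution, and we prove the theorem for any positive density. We return to the uniform case only for a supplement, in which the same monotonicity gives a short proof of Lee's comparative statics in the cost of information (Proposition \ref{prop:statics}). We do not revisit his free-information benchmark or his results on out-of-equilibrium adjustment.

\subsection{Related Literature}

The model and, for uniform shocks, the results are due to \citet{Lee2022}, whose proof is the only earlier one we know. We do not assume any of his results. Our Lemma \ref{lem:price} is essentially his Lemma 1, and his proof of single crossing also compares slopes, namely those of the reciprocals of the two allocations, which he computes in closed form. Our contribution is Lemma \ref{lem:monotone} and the use of a differential equation in place of the closed form.

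The logit characterization of optimal learning in Lemma \ref{lem:logit} is standard; see \citet{MM2015}, \citet{CDL2019}, and, for binary actions, \citet{Yang2015}. For completeness we include the usual relative-entropy argument, which comes from rate-distortion theory \citep{Blahut1972, CT2006}. Our description of a mechanism by an implicit price follows the pseudo-market view of \citet{HZ1979} and \citet{Miralles2009}. The latter paper and \citet{ACY2011} establish the screening advantage of the Boston mechanism when students know their preferences.

Costly learning in school choice is studied in other models by \citet{ChenHe2022}, who compare the same two mechanisms, by \citet{BC2021}, who consider rational inattention under DA, and by \citet{Artemov2021} and \citet{AP2026}, who examine the externalities of learning and the disclosure of priorities.

\section{Model}

There are three schools $s$, $a$, and $b$, with positive capacities $\lambda_s+\lambda_a+\lambda_b=1$, and a unit mass of students. A student's payoffs from the schools are $u_s=v+\theta$, $u_a=1$, and $u_b=0$. The quality $v\in(0,1)$ is common. The shock $\theta$ is independent across students and has a positive density $f$ on $[0,1]$; Lee's model is the case $f\equiv1$. We write $\E$ for the expectation over $\theta$. Each student submits one of the lists $sab$ and $asb$, and $r$ denotes the fraction who submit $sab$.

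\subsection{Matching mechanisms}

All schools rank students by one uniform lottery, which students do not observe. Under the Boston mechanism ($\Gamma=B$), unassigned students apply down their lists in rounds, and every acceptance is final. Under the DA mechanism ($\Gamma=D$), acceptances are tentative. With a common lottery, DA amounts to giving each student, in lottery order, the first school on her list that still has a seat.

Like Lee, we study the case in which $s$ is the more competitive school:
\[
r\ \geq\ \hat r\equiv\frac{\lambda_s}{\lambda_s+\lambda_a}.
\]
Both mechanisms then fill $s$ with students who submit $sab$, admitting each with probability $\lambda_s/r$. Let $\pi$ be the probability that a student who submits $asb$ obtains $a$. Under DA, $a$ remains open until a mass $\lambda_s+\lambda_a$ of students has been served, so $\pi=\lambda_s+\lambda_a$. Under Boston, $\pi=\min\{\lambda_a/(1-r),1\}$, with $\lambda_a/0=\infty$. The other seats at $a$ go to students who submit $sab$, each of whom obtains one with probability
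\[
\frac{\lambda_a-(1-r)\pi}{r}=\pi-\frac{\pi-\lambda_a}{r}.
\]
Thus a switch from $asb$ to $sab$ gains probability $\lambda_s/r$ of $s$ and loses probability $(\pi-\lambda_a)/r$ of $a$. For $r\in[\hat r,1]$, the expected gain from the switch is
\begin{equation}\label{eqn:delta}
\Delta^\Gamma(\theta;r)=\frac{\lambda_s}{r}\bigl(v+\theta-p^\Gamma(r)\bigr),
\end{equation}
where $p^\Gamma=(\pi-\lambda_a)/\lambda_s$ is the \emph{price} of $s$ in units of $a$:
\begin{equation}\label{eqn:price}
p^D(r)=1,\qquad p^B(r)=\min\left\{\frac{\lambda_a\, r}{\lambda_s(1-r)},\ 1+\frac{\lambda_b}{\lambda_s}\right\}.
\end{equation}

\subsection{Learning}

A student does not observe $\theta$ but can buy a signal that recommends a list. Her strategy is a measurable function $m:[0,1]\to[0,1]$, where $m(\theta)$ is the probability that she submits $sab$. We identify strategies that agree almost everywhere and write $\overline m=\E[m]$. The strategy costs $\mu I(m)$, where $\mu>0$ and $I$ is mutual information:
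\[
I(m)=H(\overline m)-\E[H(m)],\qquad H(x)=-x\ln x-(1-x)\ln(1-x).
\]
Given $\Gamma$ and $r$, she solves
\begin{equation}\label{eqn:problem}
\max_m\ \E\bigl[m(\theta)\Delta^\Gamma(\theta;r)\bigr]-\mu I(m).
\end{equation}
A (symmetric) \emph{equilibrium with fraction $r$} is a solution $m$ of \eqref{eqn:problem} with $\overline m=r$. It is \emph{interior} if $0<r<1$.

\section{Equilibrium Analysis}

The two mechanisms differ only in the price. The next lemma lists all that the main theorem needs to know about it.

\begin{lemma}\label{lem:price}
Both prices are continuous and nondecreasing on $[\hat r,1]$. They are equal at $\hat r$, and $p^B(r)>p^D(r)$ for $r>\hat r$.
\end{lemma}

\begin{proof}
The first term of the minimum in \eqref{eqn:price} increases continuously and strictly from $1$ at $r=\hat r$ to $\infty$ at $r=1$. The second term is a constant larger than $1$.
\end{proof}

\subsection{Equilibrium with costly learning}

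Define
\[
Z^\Gamma(\theta;r)\equiv1-r+r\,e^{\Delta^\Gamma(\theta;r)/\mu}>0
\qquad\text{and}\qquad
\Phi^\Gamma(r)\equiv\E\left[\frac{1}{Z^\Gamma(\theta;r)}\right].
\]

\begin{lemma}\label{lem:logit}
An equilibrium with fraction $r\in(0,1)$ exists if and only if $\Phi^\Gamma(r)=1$. In that case, the only such equilibrium is
\begin{equation}\label{eqn:logit}
m^*(\theta)=\frac{r\,e^{\Delta^\Gamma(\theta;r)/\mu}}{Z^\Gamma(\theta;r)}.
\end{equation}
\end{lemma}

Since $1-m^*=(1-r)/Z^\Gamma$, the condition $\Phi^\Gamma(r)=1$ says that the logit rule \eqref{eqn:logit} leads a fraction $1-r$ of students to submit $asb$. The reason for writing it in this particular form is the following.

\begin{lemma}\label{lem:monotone}
For either mechanism, $\Phi^\Gamma$ is continuous and strictly increasing on $[\hat r,1]$.
\end{lemma}

\begin{proof}
By \eqref{eqn:delta},
\begin{equation}\label{eqn:key}
Z^\Gamma(\theta;r)=1+\int_0^{y}e^{t/r}\,dt,\qquad\text{where } y=\frac{\lambda_s}{\mu}\bigl(v+\theta-p^\Gamma(r)\bigr).
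\end{equation}
The integral is strictly increasing in $y$. For fixed $y\neq0$ it is strictly decreasing in $r$: if $y>0$ the integrand falls, and if $y<0$ the integrand rises while the orientation is reversed. By Lemma \ref{lem:price}, an increase in $r$ weakly lowers $y$. It therefore strictly lowers $Z^\Gamma(\theta;r)$ for all but at most one $\theta$, and strictly raises $\Phi^\Gamma$. Continuity holds because $Z^\Gamma$ is continuous and positive on $[0,1]\times[\hat r,1]$.
\end{proof}

This is not the usual congestion argument. Under DA, a higher $r$ shrinks the gain \eqref{eqn:delta} toward zero, which makes $sab$ less attractive to high types but \emph{more} attractive to low types. In \eqref{eqn:key}, by contrast, all types move in the same direction.

\begin{proposition}\label{prop:equilibrium}
Fix the capacities, the density $f$, and $\mu>0$.
\begin{enumerate}
\item There are $0<\underline v<\overline v<1$ such that the DA mechanism has an equilibrium with fraction $r^D\in(\hat r,1)$ if and only if $v\in(\underline v,\overline v)$. There is at most one such equilibrium.
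\item For $v\in(\underline v,\overline v)$, the Boston mechanism has exactly one equilibrium with fraction $r^B\in(\hat r,1)$, and $r^B<r^D$.
\end{enumerate}
\end{proposition}

The functions $\Phi^B$ and $\Phi^D$ start from the same value at $\hat r$ and increase. The higher Boston price keeps $\Phi^B$ above $\Phi^D$, so $\Phi^B$ reaches $1$ first.

\subsection{The efficiency loss under DA}

Let $m^\Gamma$ be the equilibrium strategy, given by \eqref{eqn:logit} at $r=r^\Gamma$. A student of type $\theta$ attends $s$ with probability
\[
g^\Gamma(\theta)\equiv\frac{\lambda_s}{r^\Gamma}\,m^\Gamma(\theta),\qquad\text{so that}\quad \E[g^\Gamma]=\lambda_s .
\]
Every seat is filled, and the payoffs from $a$ and $b$ do not depend on $\theta$. Allocations are therefore ranked by the distribution of $\theta$ at school $s$: one is \emph{more efficient} than another if its distribution first-order stochastically dominates the other's.

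\begin{proposition}\label{prop:crossing}
Let $v\in(\underline v,\overline v)$. Then $g^B$ crosses $g^D$ exactly once, from below. That is, for some $\theta^*\in(0,1)$, we have $g^B<g^D$ on $[0,\theta^*)$ and $g^B>g^D$ on $(\theta^*,1]$.
\end{proposition}

\begin{corollary}\label{cor:efficiency}
Let $v\in(\underline v,\overline v)$. The Boston allocation is more efficient than the DA allocation:
\[
\int_0^{\overline\theta}g^B(\theta)f(\theta)\,d\theta<\int_0^{\overline\theta}g^D(\theta)f(\theta)\,d\theta\qquad\text{for every }\overline\theta\in(0,1).
\]
\end{corollary}

Fewer students apply to $s$ under the Boston mechanism, so each application is more likely to succeed. A student's own shock then has more weight in her decision, and the allocation responds to it more sharply. With $f\equiv1$, Propositions \ref{prop:equilibrium} and \ref{prop:crossing} and Corollary \ref{cor:efficiency} are Lee's theorem.

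\subsection{Comparative statics in the cost of information}

Lemma \ref{lem:monotone} also shortens the proof of Proposition 6 of \citet{Lee2022}, which originally uses six auxiliary claims and the Implicit Function Theorem. Write $r^\Gamma_\mu$ for the equilibrium fraction in $(\hat r,1)$ at cost $\mu$, when there is one. It is unique by Lemmas \ref{lem:logit} and \ref{lem:monotone}.

\begin{proposition}\label{prop:statics}
Suppose that $f\equiv1$, $v>1/2$, and $\lambda_s\leq\lambda_a$.
\begin{enumerate}
\item There is $\overline\mu>0$ such that $r^D_\mu$ exists exactly when $\mu<\overline\mu$. As $\mu$ goes from $0$ to $\overline\mu$, it rises continuously and strictly from $v$ to $1$.
\item If $r^B_\mu$ and $r^B_{\mu'}$ exist, with $\mu<\mu'$ and $r^B_\mu>1/2$, then $r^B_\mu<r^B_{\mu'}$. If $v\leq\frac12+\frac{\lambda_b}{\lambda_s}$, then $r^B_\mu$ exists for every $\mu>0$ and is at most $\max\{\frac12,1-\lambda_a\}$.
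\end{enumerate}
\end{proposition}

Because $\Phi^\Gamma$ is increasing, there is no need to differentiate the equilibrium. It is enough to check that a higher cost pushes $\Phi^\Gamma$ below $1$ at the old equilibrium fraction.

\section{Conclusion}

Lee's comparison rests on one feature of the mechanisms: both ration the popular school by lottery, and the Boston mechanism charges a higher price for it, one that does not fall with demand. The monotonicity in \eqref{eqn:key} turns the higher price into fewer applicants, and the logistic form of optimal learning turns fewer applicants into better sorting. The shape of the distribution of preference shocks plays no part in either step.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:logit}}

Fix $\Gamma$ and $r$, and drop them from the notation. Let $J(m)=\E[m\Delta]/\mu-I(m)$, which is the objective in \eqref{eqn:problem} divided by $\mu$. The relative entropy
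\[
d(x\,\|\,q)=-H(x)-x\ln q-(1-x)\ln(1-q)
\]
is nonnegative, vanishes only at $x=q$, and is jointly convex \citep[Theorems 2.6.3 and 2.7.2]{CT2006}. Substituting $\ln m^*=\ln r+\Delta/\mu-\ln Z$ and $\ln(1-m^*)=\ln(1-r)-\ln Z$ into $d(m\,\|\,m^*)$ gives, for every strategy $m$,
\begin{equation}\label{eqn:identity}
J(m)=\E[\ln Z]+d(\overline m\,\|\,r)-\E[d(m\,\|\,m^*)].
\end{equation}
In particular, $J(m^*)\geq\E[\ln Z]$.

If $m$ is an equilibrium with fraction $r$, then $d(\overline m\,\|\,r)=0$ and $J(m)\geq J(m^*)\geq\E[\ln Z]$. By \eqref{eqn:identity}, $m=m^*$ almost everywhere, and so $\E[m^*]=r$. Conversely, suppose that $\E[m^*]=r$. Jensen's inequality gives $\E[d(m\,\|\,m^*)]\geq d(\overline m\,\|\,r)$ for every $m$. Hence $J(m)\leq\E[\ln Z]\leq J(m^*)$, and $m^*$ is an equilibrium. Finally,
\begin{equation}\label{eqn:mean}
1-\E[m^*]=(1-r)\Phi(r),
\end{equation}
so $\E[m^*]=r$ if and only if $\Phi(r)=1$. \qed

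\subsection{Proof of Proposition \ref{prop:equilibrium}}

By Lemmas \ref{lem:logit} and \ref{lem:monotone}, mechanism $\Gamma$ has at most one equilibrium with fraction in $(\hat r,1)$, and it has one if and only if
\begin{equation}\label{eqn:bracket}
\Phi^\Gamma(\hat r)<1<\Phi^\Gamma(1).
\end{equation}

(\underline{Part 1}) Fix $r\in[\hat r,1]$. By \eqref{eqn:key}, $\Phi^D(r)$ is continuous and strictly decreasing in $v\in[0,1]$. It exceeds $1$ at $v=0$, where $y<0$ almost surely, and it is below $1$ at $v=1$, where $y>0$ almost surely. So it equals $1$ at exactly one $v\in(0,1)$. Call this value $\underline v$ when $r=\hat r$, and $\overline v$ when $r=1$. For DA, \eqref{eqn:bracket} is then equivalent to $\underline v<v<\overline v$. At $v=\underline v$ we have $\Phi^D(1)>\Phi^D(\hat r)=1$, which shows that $\underline v<\overline v$.

\medskip
(\underline{Part 2}) By \eqref{eqn:key}, a higher price lowers $Z^\Gamma$ at every $\theta$. Lemma \ref{lem:price} therefore gives
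\[
\Phi^B(\hat r)=\Phi^D(\hat r)<1=\Phi^D(r^D)<\Phi^B(r^D).
\]
Hence the equation $\Phi^B(r)=1$ has its unique solution in $(\hat r,r^D)$.\footnote{Although the theorem does not require it, for $v\in(\underline v,\overline v)$ there is no equilibrium with $0<r\leq\hat r$ either. In that range, $a$ is filled by students who submit $asb$. A student who submits $sab$ obtains $s$ with probability $\sigma^D=\lambda_s+\lambda_a$ or $\sigma^B=\min\{1,\lambda_s/r\}\geq\sigma^D$, and $\Delta^\Gamma=[(\sigma^\Gamma-\lambda_s)(v+\theta)-\lambda_a]/(1-r)$. Under DA, $r/m^*=1+\int_0^{\lambda_a(1-v-\theta)/\mu}e^{t/(1-r)}dt$ is nondecreasing in $r$. So $\E[m^*]/r$ is at least its value at $\hat r$, which exceeds $1$ by \eqref{eqn:mean} and \eqref{eqn:bracket}. Since $\Delta^B\geq\Delta^D$, we have $\E[m^*]>r$ under Boston as well.} \qed

\subsection{Proof of Proposition \ref{prop:crossing} and Corollary \ref{cor:efficiency}}

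By \eqref{eqn:delta} and \eqref{eqn:logit}, the log-odds of $m^\Gamma$ are affine in $\theta$ with slope $\lambda_s/(\mu r^\Gamma)$. Thus $(m^\Gamma)'=\frac{\lambda_s}{\mu r^\Gamma}m^\Gamma(1-m^\Gamma)$, or equivalently
\[
\mu\,(g^\Gamma)'=g^\Gamma\left(\frac{\lambda_s}{r^\Gamma}-g^\Gamma\right).
\]
Let $h=g^B-g^D$. Since $r^B<r^D$, at every zero of $h$ we have
\[
\mu h'=g^B\left(\frac{\lambda_s}{r^B}-\frac{\lambda_s}{r^D}\right)>0.
\]
So $h$ has at most one zero in $[0,1]$: it is positive just after a zero, and at the next zero we would have $h'\leq0$. Since $\E[h]=\lambda_s-\lambda_s=0$, it does have a zero $\theta^*\in(0,1)$. Hence $h<0$ on $[0,\theta^*)$ and $h>0$ on $(\theta^*,1]$, which proves the proposition.

The function $\overline\theta\mapsto\int_0^{\overline\theta}h f\,d\theta$ is then strictly decreasing up to $\theta^*$ and strictly increasing afterwards. It vanishes at $0$ and $1$, so it is negative in between. This proves the corollary. \qed

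\subsection{Proof of Proposition \ref{prop:statics}}

We first determine the sign of $\Phi^\Gamma(r)-1$ for $r\in[\hat r,1]$ when $f\equiv1$. Let $z=\lambda_s/\mu$, $k=(1-r)/r$, $p=p^\Gamma(r)$, and $K(x)=\ln\frac{e^x-1}{x}$, with $K(0)=0$. Write $Z(\theta)$ for $Z^\Gamma(\theta;r)$.

Let $r<1$. Since $m^*=\frac rz(\ln Z)'$, we have $\E[m^*]=\frac rz\ln\frac{Z(1)}{Z(0)}$. By \eqref{eqn:mean}, $\Phi^\Gamma(r)-1$ has the sign of $r-\E[m^*]$, and hence that of
\[
e^zZ(0)-Z(1)=(1-r)\,z\left(e^{K(z)}-e^{K(kz)+z+z(v-p)/r}\right).
\]
This is the sign of $\frac rz\bigl(K(z)-K(kz)\bigr)-r-v+p$. The same conclusion holds at $r=1$, where $\Phi^\Gamma(1)=e^{K(z)-z-z(v-p)}$. Put
\[
\ell(x)\equiv K'(x)-\frac12=\frac12\coth\frac x2-\frac1x,
\qquad
A(r,\mu)\equiv r\int_{k}^1\ell\left(\frac{\lambda_s t}{\mu}\right)dt .
\]
Since $r(1-k)/2=r-\frac12$, we have shown that
\begin{equation}\label{eqn:sign}
\Phi^\Gamma(r)-1\quad\text{has the sign of}\quad A(r,\mu)+p^\Gamma(r)-v-\tfrac12 .
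\end{equation}
On $(0,\infty)$, the function $\ell$ increases strictly from $0$ to $\frac12$, because $\ell'(x)=x^{-2}-(2\sinh\frac x2)^{-2}>0$. Consequently $A(\frac12,\mu)=0$ and, for $r>\frac12$,
\begin{equation}\label{eqn:A}
A(r,\mu)\text{ falls continuously and strictly from } r-\tfrac12 \text{ to } 0 \text{ as $\mu$ goes from $0$ to $\infty$.}
\end{equation}

(\underline{Monotonicity}) Take either mechanism, and suppose that $r^\Gamma_\mu>\frac12$ and $\mu'>\mu$. By \eqref{eqn:sign} and \eqref{eqn:A}, $\Phi^\Gamma(r^\Gamma_\mu)<1$ when the cost is $\mu'$. By Lemma \ref{lem:monotone}, $r^\Gamma_{\mu'}>r^\Gamma_\mu$ whenever $r^\Gamma_{\mu'}$ exists.

\medskip
(\underline{The range under DA}) The assumptions give $\hat r\leq\frac12<v$. By \eqref{eqn:A}, $A(v,\mu)<v-\frac12$, so $\Phi^D(r)<1$ at $r=v$ for every $\mu$. Hence $r^D_\mu$ exists if and only if $\Phi^D(1)>1$, and it then lies in $(v,1)$. This happens exactly when $\mu<\overline\mu$, where $\overline\mu$ solves $A(1,\overline\mu)=v-\frac12$. Also by \eqref{eqn:A}, every $r\in(v,1)$ satisfies $A(r,\mu)=v-\frac12$ for some $\mu$. Thus $\mu\mapsto r^D_\mu$ is an increasing bijection from $(0,\overline\mu)$ onto $(v,1)$, which proves Part 1.

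\medskip
(\underline{The bound under Boston}) Let $v\leq\frac12+\frac{\lambda_b}{\lambda_s}$ and $r_0=\max\{\frac12,1-\lambda_a\}\in(\hat r,1)$. Since $r_0\geq1-\lambda_a$, we have $p^B(r_0)=1+\frac{\lambda_b}{\lambda_s}\geq v+\frac12$. Since $r_0\geq\frac12$, we have $A(r_0,\mu)\geq0$. So $\Phi^B(r_0)\geq1$ by \eqref{eqn:sign}, while $\Phi^B(\hat r)=\Phi^D(\hat r)<1$ by the previous step and Lemma \ref{lem:monotone}. Hence $r^B_\mu$ exists and is at most $r_0$, which completes Part 2. \qed

\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu et~al.(2011)]{ACY2011}
Abdulkadiro\u{g}lu, A., Y.-K. Che, and Y. Yasuda (2011): ``Resolving Conflicting Preferences in School Choice: The `Boston Mechanism' Reconsidered,'' \emph{American Economic Review}, 101, 399--410.

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(2003)]{AS2003}
Abdulkadiro\u{g}lu, A. and T. S\"onmez (2003): ``School Choice: A Mechanism Design Approach,'' \emph{American Economic Review}, 93, 729--747.

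\bibitem[Artemov(2021)]{Artemov2021}
Artemov, G. (2021): ``Assignment Mechanisms: Common Preferences and Information Acquisition,'' \emph{Journal of Economic Theory}, 198, 105370.

\bibitem[Artemov and Pan(2026)]{AP2026}
Artemov, G. and S. Pan (2026): ``Priority Transparency, Admission Chances, and Information Acquisition in School Choice,'' arXiv:2608.20698.

\bibitem[Blahut(1972)]{Blahut1972}
Blahut, R. E. (1972): ``Computation of Channel Capacity and Rate-Distortion Functions,'' \emph{IEEE Transactions on Information Theory}, 18, 460--473.

\bibitem[Bucher and Caplin(2021)]{BC2021}
Bucher, S. F. and A. Caplin (2021): ``Inattention and Inequity in School Matching,'' NBER Working Paper 29586.

\bibitem[Caplin et~al.(2019)]{CDL2019}
Caplin, A., M. Dean, and J. Leahy (2019): ``Rational Inattention, Optimal Consideration Sets, and Stochastic Choice,'' \emph{Review of Economic Studies}, 86, 1061--1094.

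\bibitem[Chen and He(2022)]{ChenHe2022}
Chen, Y. and Y. He (2022): ``Information Acquisition and Provision in School Choice: A Theoretical Investigation,'' \emph{Economic Theory}, 74, 293--327.

\bibitem[Cover and Thomas(2006)]{CT2006}
Cover, T. M. and J. A. Thomas (2006): \emph{Elements of Information Theory}, 2nd ed., Wiley.

\bibitem[Hylland and Zeckhauser(1979)]{HZ1979}
Hylland, A. and R. Zeckhauser (1979): ``The Efficient Allocation of Individuals to Positions,'' \emph{Journal of Political Economy}, 87, 293--314.

\bibitem[Lee(2022)]{Lee2022}
Lee, S. (2022): ``Preference Learning in School Choice Problems,'' arXiv:2202.08366.

\bibitem[Mat\v{e}jka and McKay(2015)]{MM2015}
Mat\v{e}jka, F. and A. McKay (2015): ``Rational Inattention to Discrete Choices: A New Foundation for the Multinomial Logit Model,'' \emph{American Economic Review}, 105, 272--298.

\bibitem[Miralles(2009)]{Miralles2009}
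Miralles, A. (2009): ``School Choice: The Case for the Boston Mechanism,'' in \emph{Auctions, Market Mechanisms and Their Applications}, Springer.

\bibitem[Yang(2015)]{Yang2015}
Yang, M. (2015): ``Coordination with Flexible Information Acquisition,'' \emph{Journal of Economic Theory}, 158, 721--738.

\end{thebibliography}
\end{document}
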